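\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\ux}{\underline{\xi}}
\newcommand{\ub}{\underline{b}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Dn}{\mathbb{D}_n^{\ast}}
\newcommand{\ps}{\psi_{\ux}^{\ast}}

\begin{document}

\title[Dirichlet spectrum from one continued fraction]{The Dirichlet spectrum for one linear form from a single continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, explicit proof of Schleischitz's theorem that every $c\in[0,1]$ is the Dirichlet constant of uncountably many Liouville vectors in $\Rn$, $n\geq 2$, for one linear form and the maximum norm. The construction uses only the basic properties of convergents and the uniqueness of digit expansions. It also shows that the first coordinate can be prescribed, provided its partial quotients grow fast enough.
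\end{abstract}

\maketitle

{\footnotesize
\noindent{\em Keywords}: Dirichlet spectrum, linear forms, continued fractions\\
Math Subject Classification 2020: 11J06, 11J13, 11J70\par}

\section{Every Dirichlet constant occurs with the same first coordinate}

Let $\Vert x\Vert$ denote the distance from a real number $x$ to $\mathbb{Z}$. The height of $\ub=(b_1,\ldots,b_n)\in\mathbb{Z}^n$ is $|\ub|=\max_j|b_j|$. For $\ux=(\xi_1,\ldots,\xi_n)\in\Rn$ and $Q\geq 1$, put
\[
\ps(Q)=\min_{0<|\ub|\leq Q}\Vert b_1\xi_1+\cdots+b_n\xi_n\Vert,
\qquad
\Theta^{\ast}(\ux)=\limsup_{Q\to\infty}\,Q^n\ps(Q).
\]
The number $\Theta^{\ast}(\ux)$ is the Dirichlet constant of $\ux$, and the set $\Dn$ of its values is the Dirichlet spectrum. Dirichlet's Theorem gives $\Dn\subseteq[0,1]$. We call $\ux$ a Liouville vector if $\liminf_{Q\to\infty}Q^N\ps(Q)=0$ for every $N$.

Schleischitz \cite[Theorem~1.1]{S2} proved the first assertion of the following theorem. We obtain it from the second, more precise one.

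\begin{theorem}\label{main}
Let $n\geq 2$ and $c\in[0,1]$. There are uncountably many Liouville vectors $\ux\in\Rn$ with $\Theta^{\ast}(\ux)=c$. In particular $\Dn=[0,1]$.

In fact, let $\theta\in(0,1)$ be any irrational number whose convergents $p_k/q_k$ satisfy
\begin{equation}\label{eq:growth}
\lim_{k\to\infty} q_{k+1}/q_k^{n^2}=\infty.
\end{equation}
Then there is $\ux\in\Rn$ with $\xi_1=\theta$ and $\Theta^{\ast}(\ux)=c$, such that $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\mathbb{Q}$. If $\theta$ is a Liouville number, then $\ux$ is a Liouville vector.
\end{theorem}

Before \cite{S2}, Beresnevich, Guan, Marnat, Ram\'irez and Velani \cite{BGMRV} had found vectors with $0<\Theta^{\ast}(\ux)<1$ that are not badly approximable. For simultaneous approximation, the spectrum had been determined by Akhunzhanov and Shatskov \cite{AS} in the Euclidean plane, and by Schleischitz \cite{S1} for the maximum norm in all dimensions at least two.

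We know of two earlier proofs that $\Dn=[0,1]$. The one in \cite{S2} uses $n$ interlaced series of unit fractions. Its upper bound separates three ranges of $Q$, and the hardest of these is subdivided into a growing number of intervals, each with its own linear form. Its lower bound needs an induction to find the exact denominators of the partial sums, and the values $c=0,1$ are quoted from the literature. The other proof is due to Agin and Weiss \cite{AW}. Their theorem is much more general, as it covers all norms and all matrix sizes except $1\times1$; see \cite{HSW} for earlier results on matrices. They construct nested open sets by a connectedness argument that refines a method of Khintchine \cite{Kh}. As input they need the density of the matrices with maximal Dirichlet constant, which they obtain from a metrical theorem going back to Davenport and Schmidt \cite{DS}. The Liouville property is not part of their statement.

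In the proof below, $\ux$ is given by one explicit series, and a single estimate reduces the problem to a congruence modulo $q_k$. No topological or metrical argument enters, and all $c\in[0,1]$ are treated together. The same estimates apply to other approximating functions.

\begin{theorem}\label{second}
Let $n\geq 2$, and let $\Phi:\mathbb{N}\to(0,\infty)$ be non-increasing with $\Phi(t)\leq t^{-n}$ for large $t$. Then uncountably many $\ux\in\Rn$ satisfy
\[
\limsup_{Q\to\infty,\; Q\in\mathbb{N}}\frac{\ps(Q)}{\Phi(Q)}=1.
\]
\end{theorem}

This is a variant of \cite[Theorem~1.2]{S2}. That result does not ask for monotonicity, but has a regularity hypothesis which rules out exponential decay. See also \cite[Theorem~3]{AW} for a related statement with a different normalisation.

\section{Proof of Theorem~\ref{main}}

\subsection{Outline}
We take integers $a_k$ with $a_k^n/q_k\to c$, and make $\ux$ extremely close modulo $\mathbb{Z}^n$ to each of the points
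\begin{equation}\label{eq:points}
\frac{p_k}{q_k}\,(1,a_k,a_k^2,\ldots,a_k^{n-1}).
\end{equation}
At such a point the form $a_kx_1-x_2$ takes an integer value. By uniqueness of digits in base $a_k$, no non-zero form of smaller height does, so these forms stay at distance at least $1/q_k$ from $\mathbb{Z}$. Since $\Vert q_{k-1}\theta\Vert<1/q_k$, the function $\ps$ is about $1/q_k$ on $[q_{k-1},a_k)$ and negligible on $[a_k,q_k)$. Thus the peaks of $Q^n\ps(Q)$ are about $a_k^n/q_k$.

The plan of using rapidly converging rational points with denominator about $a^n/c$, and of testing the lower bound at $Q=a-1$, is taken from \cite{S2}. Passing from one rational hyperplane to the next goes back to \cite{Kh}. Points of the shape \eqref{eq:points} are familiar from Korobov's work on numerical integration \cite{Ko}, and the way we link them resembles Ostrowski's expansion with respect to $\theta$ \cite{Os}. The simplification comes from basing all these points on the convergents of one number. The single form $q_{k-1}x_1$ then serves on the whole interval $[q_{k-1},a_k)$, and the denominators are automatically exact.

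\subsection{Construction of $\ux$}\label{constr}
Fix $\theta=[0;u_1,u_2,\ldots]$ satisfying \eqref{eq:growth}. We recall the standard facts on its convergents \cite[Chapter~I]{CF}. We have $p_0=0$, $q_{-1}=0$, $q_0=1$ and $q_{k+1}=u_{k+1}q_k+q_{k-1}$, whence $q_{k+2}\geq 2q_k$. The fractions $p_k/q_k$ are reduced, and
\begin{equation}\label{eq:cf}
\left|\frac{p_{k+1}}{q_{k+1}}-\frac{p_k}{q_k}\right|=\frac{1}{q_kq_{k+1}},
\qquad
\Vert q_k\theta\Vert<\frac{1}{q_{k+1}}.
\end{equation}

Choose positive integers $a_0,a_1,\ldots$ such that
\begin{equation}\label{eq:a}
a_{k+1}\equiv a_k \pmod{q_k},\qquad a_k^n\leq q_k\qquad (k\geq 0),
\end{equation}
and
\begin{equation}\label{eq:lim}
a_k\to\infty,\qquad a_k^n/q_k\to c\qquad (k\to\infty).
\end{equation}
For instance, put $t_k=\max\{cq_k,\sqrt{q_k}\}^{1/n}$ and $a_0=1$, and let $a_{k+1}$ be the largest integer not exceeding $t_{k+1}$ that is congruent to $a_k$ modulo $q_k$. As $1=t_0\leq t_1\leq\cdots$, we get $1\leq a_k\leq t_k\leq q_k^{1/n}$. Moreover $t_{k+1}-a_{k+1}<q_k=o(t_{k+1})$, by \eqref{eq:growth} and $n^2\geq 2n$. So $a_k/t_k\to1$, which gives \eqref{eq:lim}.

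Now define
\begin{equation}\label{eq:xi}
\xi_j=\sum_{h=0}^{\infty}a_{h+1}^{j-1}\left(\frac{p_{h+1}}{q_{h+1}}-\frac{p_h}{q_h}\right),
\qquad 1\leq j\leq n.
\end{equation}
In particular $\xi_1=\theta$. The terms with $h<k$ add up to
\[
a_k^{j-1}\,\frac{p_k}{q_k}-\sum_{h=0}^{k-1}\frac{a_{h+1}^{j-1}-a_h^{j-1}}{q_h}\,p_h,
\]
and the last sum is an integer by \eqref{eq:a}. By \eqref{eq:cf} and $a_{h+1}^{j-1}\leq q_{h+1}^{1-1/n}$, the term of index $h$ in \eqref{eq:xi} has modulus at most $q_h^{-1}q_{h+1}^{-1/n}$. Since $q_{h+2}\geq 2q_h$ gives $\sum_{h\geq k}q_h^{-1}\leq 4q_k^{-1}$, the series converges and
\begin{equation}\label{eq:close}
\left\Vert \xi_j-a_k^{j-1}\frac{p_k}{q_k}\right\Vert\leq 4q_k^{-1}q_{k+1}^{-1/n},
\qquad 1\leq j\leq n.
\end{equation}
Put $\varepsilon_k=4nq_{k+1}^{-1/n}$ and $m_k(\ub)=b_1+b_2a_k+\cdots+b_na_k^{n-1}$. As $a_k\leq q_k$, the triangle inequality yields
\begin{equation}\label{eq:key}
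\Bigl|\,\Vert b_1\xi_1+\cdots+b_n\xi_n\Vert-\Vert m_k(\ub)\,p_k/q_k\Vert\,\Bigr|\leq\varepsilon_k
\qquad\text{whenever } |\ub|\leq a_k.
\end{equation}
Hypothesis \eqref{eq:growth} says precisely that $q_k^n\varepsilon_k\to0$.

\subsection{Proof of $\Theta^{\ast}(\ux)\leq c$}
Apply \eqref{eq:cf} to $\ub=(q_{k-1},0,\ldots,0)$, and apply \eqref{eq:key} to $\ub=(a_k,-1,0,\ldots,0)$, for which $m_k(\ub)=0$. For $k\geq1$ this gives
\begin{equation}\label{eq:upper}
\ps(q_{k-1})<1/q_k,\qquad \ps(a_k)\leq\varepsilon_k.
\end{equation}
Given a large $Q$, take $k$ with $q_{k-1}\leq Q<q_k$. Since $\ps$ is non-increasing, we may use the first bound if $Q<a_k$ and the second otherwise. Hence
\[
Q^n\ps(Q)\leq\max\{a_k^n/q_k,\;q_k^n\varepsilon_k\},
\]
and the right-hand side tends to $c$.

\subsection{Proof of $\Theta^{\ast}(\ux)\geq c$}
Let $k$ be so large that $a_k\geq2$, and let $0<|\ub|\leq a_k-1$. Then $m_k(\ub)\neq0$, because the first non-zero $b_j$ is not divisible by $a_k$. Also
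\[
|m_k(\ub)|\leq(a_k-1)(1+a_k+\cdots+a_k^{n-1})=a_k^n-1<q_k.
\]
As $p_k$ and $q_k$ are coprime, $q_k$ does not divide $m_k(\ub)p_k$. So \eqref{eq:key} gives
\begin{equation}\label{eq:lower}
\ps(a_k-1)\geq 1/q_k-\varepsilon_k.
\end{equation}
Since $\varepsilon_k=o(1/q_k)$, we conclude from \eqref{eq:lim} that
\[
\Theta^{\ast}(\ux)\geq\lim_{k\to\infty}\frac{(a_k-1)^n}{q_k}=c.
\]
The right-hand side of \eqref{eq:lower} is positive for large $k$, and $a_k\to\infty$. Thus $\ps$ never vanishes, which means that $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\mathbb{Q}$.

\subsection{Liouville property and uncountability}
We have $\ps(q)\leq\Vert q\theta\Vert$ for every positive integer $q$. Hence $\ux$ is a Liouville vector whenever $\theta$ is a Liouville number. Finally, choose the partial quotients successively with $u_{k+1}\in\{q_k^k,2q_k^k\}$. This produces uncountably many $\theta$ with $q_{k+1}\geq q_k^{k+1}$ for all $k$. They satisfy \eqref{eq:growth} and are Liouville numbers by \eqref{eq:cf}. The resulting vectors have different first coordinates, and Theorem~\ref{main} is proved. \qed

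\section{Proof of Theorem~\ref{second} and final remarks}

The bounds \eqref{eq:upper} and \eqref{eq:lower} for the vector \eqref{eq:xi} depend only on \eqref{eq:a}, not on \eqref{eq:growth} or \eqref{eq:lim}. To prove Theorem~\ref{second}, we construct $\theta$ along with the $a_k$. Start from $q_{-1}=0$ and $a_0=q_0=1$. Given $a_k$ and $q_k$, pick any integer $a_{k+1}$ with
\[
a_{k+1}\equiv a_k\pmod{q_k},\qquad a_{k+1}>\max\{q_k,\;k/\Phi(q_k)\},
\]
and let $q_{k+1}$ be the least integer with
\[
q_{k+1}\equiv q_{k-1}\pmod{q_k},\qquad q_{k+1}\geq\max\{a_{k+1}^n,\;1/\Phi(a_{k+1}-1)\}.
\]
Then $u_{k+1}=(q_{k+1}-q_{k-1})/q_k$ is a positive integer. So the $q_k$ are the denominators of the convergents of $\theta=[0;u_1,u_2,\ldots]$, and \eqref{eq:a} holds. Define $\ux$ by \eqref{eq:xi}.

For large $k$, the hypothesis $\Phi(t)\leq t^{-n}$ gives $q_{k+1}\geq a_{k+1}>kq_k$ and $1/\Phi(a_k-1)\geq(a_k-1)^n=(1+o(1))a_k^n$. By the minimality of $q_k$ and the choice of $a_{k+1}$, it follows that
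\[
1/q_k=(1+o(1))\,\Phi(a_k-1),\qquad \varepsilon_k\leq 4n/a_{k+1}=o(\Phi(q_k)).
\]
Let $Q$ be an integer with $q_{k-1}\leq Q<q_k$. By \eqref{eq:upper} and the monotonicity of $\Phi$, we have $\ps(Q)\leq(1+o(1))\Phi(Q)$ if $Q\leq a_k-1$, and $\ps(Q)=o(\Phi(Q))$ otherwise. In the other direction, \eqref{eq:lower} gives $\ps(a_k-1)\geq(1-o(1))\Phi(a_k-1)$. So the upper limit equals $1$. At every step infinitely many values of $q_{k+1}$ can be reached, so we obtain uncountably many $\theta$, and hence uncountably many $\ux$. \qed

\medskip

It is noted in \cite{S2} that the vectors constructed there are also Liouville vectors for simultaneous approximation. This holds in Theorem~\ref{main} as well, whenever $\theta$ is a Liouville number. Indeed, \eqref{eq:close} gives $\max_j\Vert q_k\xi_j\Vert\leq4q_{k+1}^{-1/n}$, and $\log q_{k+1}/\log q_k$ is unbounded for such $\theta$. Since the $\xi_j$ are irrational, each of them is then a Liouville number.

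The proof relies on the fact that the digits in base $a_k$ range over a cube, so it is specific to the maximum norm. It does not replace \cite{AW} for other norms or for systems of linear forms.

\end{document}
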